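\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1}\hspace{0.5em}}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\sU}{{}^{s}\mathcal U}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Pinf}{\mathcal P_\infty}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dom}{dom}

\title{From graph to Riesz continuity: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of Prokhorova's theorem that a unitary change of
coordinates in the domain converts graph continuity of unbounded operators into
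Riesz continuity. The proof uses no homotopy theory and no fiber bundles; in
particular, it does not use Kuiper's theorem. The required frame of the graph is
given by two formulas, starting from one partition of unity. We also show that
Prokhorova's theorem quickly implies Kuiper's theorem.
\end{abstract}

\section{Introduction}

Throughout, $H$, $H'$, and $K$ are infinite-dimensional separable complex Hilbert
spaces. We write $\B(H,K)$ for the bounded operators $H\to K$, $\U(H)$ for the
unitary group, and $\Pinf(K)$ for the orthogonal projections of infinite rank in
$K$. All three carry the norm topology. Isometries are linear and need not be
surjective.

\sub{Graph and Riesz topologies.}
Let $\Reg(H,H')$ be the set of closed densely defined operators from $H$ to $H'$.
Each $A\in\Reg(H,H')$ determines two bounded operators: the projection
$p_A\in\Pinf(H\oplus H')$ onto its graph, and the bounded transform
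$\chi(A)=A(1+A^*A)^{-1/2}$. The metric $\norm{p_A-p_B}$ defines the \emph{graph
topology}, and the metric $\norm{\chi(A)-\chi(B)}$ defines the \emph{Riesz
topology}. Our aim is a simpler proof of the following result of M.~Prokhorova
\cite[Theorem 1]{Pr}.

\begin{Thm}\label{Thm:main}
There is a map $\Reg(H,H')\to\U(H)$, $A\mapsto v_A$, with three properties:
\begin{enumerate}
\item[\rm(a)] $A\mapsto Av_A$ is graph-to-Riesz continuous;
\item[\rm(b)] $A\mapsto v_A$ is Riesz-to-norm continuous;
\item[\rm(c)] $A\mapsto v_A$ is graph-to-strong continuous.
\end{enumerate}
\end{Thm}

\sub{Frames.}
The difficult step is to identify all the graphs with $H$ in a norm continuous way.

\begin{Thm}\label{Thm:frame}
There is a continuous map $u\colon\Pinf(K)\to\B(H,K)$ such that each $u(p)$ is an
isometry with range $\Ran p$.
\end{Thm}

This statement is known. In \cite{Pr} it is obtained from three facts: the
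isometries form a locally trivial principal $\U(H)$-bundle over $\Pinf(K)$; the
group $\U(H)$ is contractible, by Kuiper's theorem \cite{Ku}; and a bundle with
contractible fiber over a paracompact base has a section. The usual proofs of
Kuiper's theorem \cite{Ku,CH,AS}, in turn, deform compact families of operators
and then appeal to the homotopy theory of CW complexes or of absolute neighborhood
retracts. We know of no earlier proof of Theorem \ref{Thm:main} other than the one
in \cite{Pr}.

We replace this entire chain by formulas \eqref{eq:T} and \eqref{eq:u}. They apply
to all of $\Pinf(K)$ at once, and the only topological input is that metric spaces
have partitions of unity. The step from Theorem \ref{Thm:frame} to Theorem
\ref{Thm:main} also becomes shorter: $v_A$ is the polar part of the first
component of the frame, so the graph-to-strong* continuity of $\chi$
\cite[Proposition 2.1]{Pr} is not needed.

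\sub{Kuiper's theorem.}
In Section \ref{sec:appl}, which is not part of the proof, we deduce Kuiper's
theorem from the statement of Theorem \ref{Thm:main} and the much easier
contractibility of the unitary group in the strong topology. Thus the difficulty
of Kuiper's theorem is present in Theorem \ref{Thm:main} itself, and every proof
has to either quote it or overcome it.

\sub{Sources of the ideas.}
The definition of $v_A$ by comparing two isometries onto the graph is
Prokhorova's, and our proof of (c) adapts the density argument of
\cite[Proposition 2.1]{Pr}. Lemma \ref{lem:chain} is Milnor's device
\cite[Lemma 5.9]{MS}. The successive choice of orthogonal vectors comes from
Kuiper \cite{Ku}, as does the plan of splitting off a trivial summand and
finishing with an Eilenberg swindle; see also \cite{CH} and
\cite[Appendix 3]{AS}. What appears to be new is the global formula \eqref{eq:T},
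its verification by a single operator inequality, and the argument of Section
\ref{sec:appl}.

\section{Preliminaries}

\sub{Graphs.}
We use the following textbook facts; see \cite[Chapter 7]{Sch}. For
$A\in\Reg(H,H')$ the operator $q_A=(1+A^*A)^{-1/2}$ is bounded and positive, its
range is $\dom A$, and $q_A^2+\chi(A)^*\chi(A)=1$. Hence
\[
 w_A\colon H\to H\oplus H',\qquad w_A\xi=(q_A\xi,\ \chi(A)\xi),
\]
is an isometry onto the graph of $A$. For unitary $v$ we have $q_{Av}=v^*q_Av$,
and so $\chi(Av)=\chi(A)v$. We also use the norm continuity of the square root of
a positive operator.

\sub{Partitions of unity.}
Let $X$ be a metric space. The letters $\sigma,\tau,\nu$ denote non-empty finite
subsets of $X$, and $a_+$ means $\max(a,0)$.

\begin{lem}\label{lem:chain}
There is a locally finite family of continuous functions
$t_\sigma\colon X\to[0,2]$ with the following properties. Call $\sigma$
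\emph{active} at $p\in X$ if $t_\sigma(p)>0$. Then the sets active at $p$ are
totally ordered by inclusion, their elements lie at distance less than $1/4$ from
$p$, and $t_\sigma(p)=2$ for at least one of them.
\end{lem}

\begin{proof}
Take a locally finite partition of unity $(\rho_e)_{e\in X}$ with $\rho_e$
vanishing outside the open ball of radius $1/4$ about $e$. With the convention
$\max\emptyset=0$, put
\[
 \delta_\sigma=\Bigl(\min_{e\in\sigma}\rho_e-\max_{e\notin\sigma}\rho_e\Bigr)_+,
 \qquad t_\sigma=2\delta_\sigma\big/\max_\tau\delta_\tau .
\]
If $\delta_\sigma(p)>0$, then $\sigma\subset\{e\mid\rho_e(p)>0\}$, and the latter
set itself has $\delta(p)>0$. So the family is locally finite, the denominator is
positive and continuous, and the last two properties hold. If $\sigma$ and $\tau$
were both active at $p$, with $e\in\sigma\setminus\tau$ and
$e'\in\tau\setminus\sigma$, we would get $\rho_e(p)>\rho_{e'}(p)>\rho_e(p)$.
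\end{proof}

\section{Proof of Theorem \ref{Thm:frame}}

We first look for isometries \emph{into} $\Ran p$. If $m$ is an isometry into
$\Ran e$, then $pm$ is bounded below for all $p$ near $e$. We want to add up such
local solutions without cancellation. A new $m$ cannot always be made orthogonal
to finitely many earlier ones, but this becomes possible once those are composed
on the right with a suitable isometry $j$. We therefore switch $j$ on while
$t_\sigma$ runs from $0$ to $1$, and add $m$ while $t_\sigma$ runs from $1$ to $2$.

Apply Lemma \ref{lem:chain} to $X=\Pinf(K)$, and pick an element $e_\tau$ of each
$\tau$. Let $E=E_0\oplus E_1\oplus E_2\oplus\cdots$, where every $E_n$ is a copy
of the space $\ell^2(K)$ of square summable sequences in $K$.

\sub{Choice of isometries.}
By induction on the cardinality $|\tau|$ we choose isometries
$j_\tau\colon E\to E_{|\tau|}\subset E$ and
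$m_\tau\colon E\to\Ran e_\tau\subset K$ such that
\begin{equation}\label{eq:orth}
 m_\tau^*\,F\,j_\tau=0\quad\text{for all }F\in\F_\tau,
\end{equation}
where
\[
 \F_\tau=\bigl\{(e-\tfrac14)\,m_{\sigma}\,j_{\nu_1}\cdots j_{\nu_k}\ \big|\
 e\in\tau,\ \ k\geq0,\ \
 \sigma\subsetneq\nu_1\subsetneq\dots\subsetneq\nu_k\subsetneq\tau\bigr\}.
\]
The set $\F_\tau$ is finite and involves only earlier choices. Pick unit vectors
$\xi_1,\eta_1,\xi_2,\eta_2,\dots$ in this order so that, for all $F\in\F_\tau$,
\begin{itemize}
\item $\xi_n\in E_{|\tau|}$ is orthogonal to $\xi_l$ and $F^*\eta_l$ for $l<n$;
\item $\eta_n\in\Ran e_\tau$ is orthogonal to $\eta_l$ for $l<n$ and to $F\xi_l$
for $l\leq n$.
\end{itemize}
Each step imposes finitely many linear conditions in an infinite-dimensional
space. Let $j_\tau$ and $m_\tau$ send an orthonormal basis of $E$ to $(\xi_n)$ and
$(\eta_n)$ respectively. Since $F\xi_l\perp\eta_n$ for all $l$ and $n$, we get
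\eqref{eq:orth}.

\sub{Isometries into the range.}
Define operator-valued functions on $\Pinf(K)$ by
\begin{equation}\label{eq:T}
 J_\tau=(1-t_\tau)_++t_\tau j_\tau,\qquad
 W_\sigma=\prod_{\tau\supsetneq\sigma}J_\tau,\qquad
 T=\sum_\sigma(t_\sigma-1)_+\,m_\sigma W_\sigma .
\end{equation}
In the product, sets of smaller cardinality stand to the left. This is
unambiguous, because $J_\tau=1$ for inactive $\tau$ and the active sets have
distinct cardinalities. The sums and products are locally finite, so
$T\colon\Pinf(K)\to\B(E,K)$ is continuous.

\begin{lem}\label{lem:below}
For every $p$, the operator $p\,T(p)$ is bounded below on $E_0$.
\end{lem}

\begin{proof}
We evaluate all functions at $p$. Take $e$ in the smallest active set, so that $e$
belongs to every active set, and put $h=e-\frac14$. For active $\sigma$ we have
$\norm{e-p}<\frac14$ and $\norm{e-e_\sigma}<\frac12$. Therefore
\[
 h\leq p,\qquad
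 m_\sigma^*hm_\sigma\geq m_\sigma^*(e_\sigma-\tfrac34)m_\sigma=\tfrac14 .
\]
Suppose that $\sigma\subsetneq\tau$ both contribute to $T$, that is,
$t_\sigma,t_\tau>1$. Then $J_\tau=t_\tau j_\tau$, and
\[
 W_\sigma=t_\tau\,J_{\nu_1}\cdots J_{\nu_l}\;j_\tau W_\tau ,
\]
where $\nu_1\subsetneq\dots\subsetneq\nu_l$ are the active sets strictly between
$\sigma$ and $\tau$. Expanding the factors $J_{\nu_i}$ and using \eqref{eq:orth},
we find $m_\tau^*hm_\sigma W_\sigma=0$. So all cross terms in $T^*hT$ vanish, and
\begin{equation}\label{eq:ineq}
 T^*pT\ \geq\ T^*hT\ \geq\
 \tfrac14\sum_\sigma(t_\sigma-1)_+^2\,W_\sigma^*W_\sigma .
\end{equation}
Since some $t_\sigma$ equals $2$, it remains to see that each $W_\sigma$ is
bounded below on $E_0$. If $\xi\perp E_{|\tau|}$, then
$J_\tau\xi\in\mathbb C\xi+E_{|\tau|}$ and
\[
 \norm{J_\tau\xi}^2=\bigl((1-t_\tau)_+^2+t_\tau^2\bigr)\norm{\xi}^2
 \geq\tfrac12\norm{\xi}^2 .
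\]
The active sets have distinct positive cardinalities. Hence, when the finitely
many active factors of $W_\sigma$ are applied in turn to a vector of $E_0$, each
$J_\tau$ acts on a vector orthogonal to $E_{|\tau|}$, and this estimate applies at
every step.
\end{proof}

Let $R(p)$ be the restriction of $p\,T(p)$ to $E_0$. By the lemma $R^*R$ is
invertible at each point, so $s=R(R^*R)^{-1/2}$ is a continuous family of
isometries $s(p)\colon\ell^2(K)\to\Ran p$.

\sub{Isometries onto the range.}
The projection $r=p-ss^*$ depends continuously on $p$, and
$\Ran p=\Ran r\oplus\Ran s$. For $\xi=(\xi_0,\xi_1,\dots)\in\ell^2(K)$ put
\begin{equation}\label{eq:u}
 u(p)\,\xi=r\xi_0+s\bigl((1-r)\xi_0+r\xi_1,\ \ (1-r)\xi_1+r\xi_2,\ \ \dots\bigr).
\end{equation}
This operator is norm continuous in $p$. It is an isometry, because
\[
 \norm{u(p)\xi}^2=\norm{r\xi_0}^2+
 \sum_{n\geq0}\bigl(\norm{(1-r)\xi_n}^2+\norm{r\xi_{n+1}}^2\bigr)=\norm{\xi}^2 .
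\]
The components $r\xi_n$ and $(1-r)\xi_n$ can be prescribed independently, so its
range is all of $\Ran r\oplus\Ran s$. Identifying $H$ with $\ell^2(K)$ proves
Theorem \ref{Thm:frame}. \qed

\section{Proof of Theorem \ref{Thm:main}}

Apply Theorem \ref{Thm:frame} to $K=H\oplus H'$. The two components
$c_A\colon H\to H$ and $d_A\colon H\to H'$ of $u(p_A)$ are graph-to-norm
continuous. Both $u(p_A)$ and $w_A$ are isometries onto the graph of $A$. Hence
$v_A=w_A^*\,u(p_A)$ is unitary and $w_Av_A=u(p_A)$, that is,
\[
 q_Av_A=c_A,\qquad \chi(A)v_A=d_A .
\]

(a) The second equality says that $\chi(Av_A)=d_A$, which is graph-to-norm
continuous.

(b) Since $q_A=(1-\chi(A)^*\chi(A))^{1/2}$, the isometry $w_A$ is Riesz-to-norm
continuous. Then so are $p_A=w_Aw_A^*$ and $v_A=w_A^*\,u(p_A)$.

(c) By the first equality, the operator $|c_A|=(c_A^*c_A)^{1/2}$ equals
$v_A^*q_Av_A$. So it has dense range, and $c_A=v_A|c_A|$. If $A\to B$ in the graph
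topology, then
\[
 (v_A-v_B)\,|c_B|=v_A\bigl(|c_B|-|c_A|\bigr)+(c_A-c_B)\longrightarrow0
\]
in norm. Thus $v_A\xi\to v_B\xi$ for a dense set of vectors $\xi$, and therefore,
the operators being unitary, for all $\xi\in H$. \qed

\section{An application of Theorem \ref{Thm:main}}\label{sec:appl}

\sub{Contractibility of the unitary group.}
Write $\sU(H)$ for the unitary group with the strong topology. This space is
contractible, by an explicit homotopy of Dixmier and Douady \cite[Lemma 3]{DD};
see \cite{IP} for a geometric proof. We show that any map $v$ as in Theorem
\ref{Thm:main}, with $H'=H$, transfers contractibility to $\U(H)$.

Fix a positive injective compact operator $k$ on $H$, and let $b=(1+k^2)^{-1/2}$,
an invertible operator. The operators $B_\lambda=\lambda(1-\lambda^2+k^2)^{-1/2}$,
$0\leq\lambda\leq1$, satisfy $B_0=0$, $B_1=k^{-1}$, and
$\chi(B_\lambda g)=\lambda bg$ for $g\in\U(H)$. By (b),
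\[
 f_\lambda\colon\U(H)\to\U(H),\qquad f_\lambda(g)=g\,v_{B_\lambda g},
\]
is a homotopy. It starts at the homeomorphism $f_0(g)=gv_0$.

The graph of $A=k^{-1}g$ is the range of the isometry
$\xi\mapsto(g^*kb\,\xi,\ b\,\xi)$. Since $k$ is compact and $g\mapsto g^*$ is
continuous on $\sU(H)$, this isometry is a strong-to-norm continuous function of
$g$. So $g\mapsto A$ is strong-to-graph continuous. By (a), the map
$f_1(g)=b^{-1}\chi(Av_A)$ is strong-to-norm continuous, that is, it factors
through the contractible space $\sU(H)$. Hence the homeomorphism $f_0$ is
null-homotopic, and $\U(H)$ is contractible.

\end{document}
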